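\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dsc}[thm]{Discussion}

\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ind}{\perp}
\newcommand{\nind}{\not\perp}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dpr}{dp-rk}

\title{On weight and decomposition of generically stable types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a generically stable type in a strongly dependent theory need
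not be domination-equivalent to a product of generically stable types of
weight one. In fact, every nonzero submonoid of a free commutative monoid is
the monoid of generically stable types, modulo domination-equivalence, of a
theory whose sorts have finite dp-rank.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

\subsection{Introduction}
By a theorem of Shelah \cite{Sh}, every stationary type in a superstable
theory is domination-equivalent to a finite product of regular types.
Hyttinen \cite{Hy} showed that this survives, with types of weight one in
place of regular types, in every stable theory without types of infinite
weight (see also \cite[Chapter 4]{Pi}). These are exactly the stable theories
which are strongly dependent, as noted by Adler \cite{Ad} and Usvyatsov
\cite{Us}. The decomposition is unique, so in such a theory the types modulo
domination-equivalence form a free commutative monoid.

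In an unstable dependent theory, the natural candidates for a decomposition
theorem are the generically stable types \cite{Sh715,HP,Us}. Their product is
commutative, they carry a notion of weight, and Mennuni \cite{Me} proved that
their domination-equivalence classes form an ordered monoid, which we denote
by $\cG(T)$. Onshuus and Usvyatsov developed the theory of weight and
domination for types dominated by stable types \cite{OU1}, and for
thorn-forking \cite{OU2}. Tanovi\'c \cite{Ta} studied generically stable
regular types. As far as we know, these works leave the following question
open.

\begin{quote}
Let $T$ be strongly dependent. Is every generically stable type
domination-equivalent to a finite product of generically stable types of
weight one, at least in $T^{eq}$? Failing that, is $\cG(T)$ still a free
commutative monoid?
\end{quote}

The classical proof does not apply, because it finds types of weight one among
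forking extensions, and a forking extension of a generically stable type need
not be generically stable.

We answer both parts of the question in the negative, already for one-sorted
theories of dp-rank $2$. The failure is much more general than that. Our main
result, Theorem \ref{thm:main}, says that any nonzero submonoid $\Sigma$ of a
free commutative monoid $\N^{(K)}$ is isomorphic to $\cG(T)$ for some strongly
dependent $T$, with imaginaries taken into account. The isomorphism takes
domination to the coordinatewise order, and weight to the sum of the
coordinates. As a consequence we determine which subsets of $\N$ occur as the
set of weights of the generically stable types of a theory of finite dp-rank:
they are precisely the submonoids of $\N$.

The construction has two known ingredients. One is an order which only
compares elements at a bounded distance from each other. This is an example of
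Peterzil, presented in \cite[Section 6]{Us} as a source of generically stable
types which are not stably dominated. The other is a dense independent subset
of an o-minimal structure, as studied by Dolich, Miller and Steinhorn
\cite{DMS}. We use independence to tie several such orders to a single
element, so that no imaginary can separate them. We also compare bounded
differences with one another, which destroys every generically stable type
other than the intended ones.

\bigskip
Here is the plan of the paper.

Section 2 collects what does remain true of the stable picture. Weight is
additive and strictly monotone under domination, Proposition
\ref{prp:weight}. The counting arguments are the classical ones (compare
\cite{Pi,OU1}); Lemma \ref{lem:cover} allows us to run them without leaving
the class of generically stable types.

Section 3 introduces the theories $T_S$. We eliminate quantifiers, bound the
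dp-rank, and show that every imaginary is interalgebraic with a real tuple.

Section 4 classifies the generically stable types of $T_S$ and proves the main
theorem.

Section 5 contains the counterexamples and the description of the possible
sets of weights. It ends with the converse of the main theorem, which we leave
open.

\subsection{Notations}
We work in a monster model $\fC$ of a complete, possibly many-sorted, theory
$T$. The letters $A,B,C$ denote small sets. All types are in finitely many
variables, and in Sections 1 and 2 the letters $a,b,x,z$ may stand for finite
tuples. If $p$ is a global type, then $p|A$ is its restriction to $A$.

For a set $K$, we write $\N^{(K)}$ for the monoid of finitely supported
functions $K\to\N$, ordered coordinatewise. Its standard generators are $e_k$
($k\in K$), and $|s|=\sum_k s(k)$.

\subsection{Preliminaries}
A global type of a dependent theory is \emph{generically stable} if it is
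invariant over some small $A$ and its Morley sequence over $A$ is an
indiscernible set. This does not depend on $A$. The next fact can be found in
\cite{Us}, \cite{HP} or \cite[Chapter 2]{Si}.

\begin{fct}\label{fct:gs}
Let $p$ be generically stable and $A$-invariant.
\begin{enumerate}
\item If $q$ is generically stable, then $p(x)\otimes q(y)=q(y)\otimes p(x)$,
and this type is generically stable.
\item For every formula $\varphi(x,y)$ there is $k<\omega$ such that whenever
$\varphi(x,c)\notin p$, at most $k$ members of any Morley sequence of $p$ over
$A$ satisfy $\varphi(x,c)$.
\end{enumerate}
\end{fct}

When we say that $a$ is \emph{generic over} $A$, we mean that an
$A$-invariant generically stable type $p$ has been fixed and that
$a\models p|A$. We then write $a\ind_AC$ if $a\models p|AC$. Tuples
$x_1,\dots,x_n$ generic over $A$ are \emph{independent over} $A$ if
$x_i\ind_Ax_{<i}$ for all $i$. In that case their concatenation is generic,
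with respect to the product type, and by Fact \ref{fct:gs}(1) their order is
irrelevant. The following rules are immediate, and will be used freely.

\begin{obs}\label{obs:rules}
Let $a,b$ be generic over $A$.
\begin{enumerate}
\item $a\ind_Ab$ if and only if $b\ind_Aa$.
\item If $a\ind_Ab$, then $ab\ind_AC$ if and only if $b\ind_AC$ and
$a\ind_AbC$.
\item If $a\ind_AC$, then for every $d$ there is $d'\equiv_{AC}d$ with
$a\ind_ACd'$.
\end{enumerate}
\end{obs}

\begin{dfn}
Let $a,b$ be generic over $A$, with global types $p,q$. We say that $a$
\emph{dominates} $b$ over $A$ if $a\ind_AC$ implies $b\ind_AC$ for every $C$.
We write $p\ge q$ if this holds for some $A,a,b$. The types $p$ and $q$ are
\emph{domination-equivalent}, $p\sim q$, if $p\ge q$ and $q\ge p$.
\end{dfn}

Note that $a$ dominates $b$ over $A$ exactly when
$p(x)\cup\tp(ab/A)\vdash q(y)$, so this is the notion used in \cite{Me}. We
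need two results from that paper.

\begin{fct}\label{fct:monoid}
\begin{enumerate}
\item The $\sim$-classes of generically stable types, with $\otimes$ and
$\ge$, form an ordered commutative monoid. Its identity is the class of the
realized types.
\item If $a$ realizes a generically stable global type $p$ in a larger model
and $b\in\acl(a)$, then $\tp(b/\fC)$ is generically stable and
$p\ge\tp(b/\fC)$.
\end{enumerate}
\end{fct}

The first clause is \cite[Corollary 3.11]{Me}. In the second one
$\tp(b/\fC a)$ is isolated, so the statement is a special case of the
preservation of invariance and of generic stability under domination. We
denote by $\cG(T)$ the monoid in the first clause, \emph{computed in}
$T^{eq}$.

Finally, a partial type $\pi(x)$ has \emph{dp-rank} at least $n$ if there are
formulas $\varphi_i(x,y_i)$ and tuples $b_i^j$ ($i<n$, $j<\omega$) such that
for every $\eta\colon n\to\omega$ some realization of $\pi$ satisfies
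$\varphi_i(x,b_i^j)$ exactly when $j=\eta(i)$. For the following see
\cite{KOU} and \cite[Chapter 4]{Si}.

\begin{fct}\label{fct:dp}
\begin{enumerate}
\item If there are $n$ infinite sequences, mutually indiscernible over $A$,
none of which is indiscernible over $Aa$, then $\tp(a/A)$ has dp-rank at least
$n$.
\item In an o-minimal theory, a partial type in $d$ variables has dp-rank at
most $d$.
\item If every sort of $T$ has finite dp-rank, then so does every type in
$T^{eq}$, and $T$ is strongly dependent.
\end{enumerate}
\end{fct}

\subsection{Global Assumptions}
In Section 2, $T$ is an arbitrary dependent theory and $T=T^{eq}$. In Sections
3 and 4, sets and tuples are real unless we say otherwise.

\section{Weight and domination}

\begin{dfn}
Let $p$ be generically stable. Its \emph{weight} $\wt(p)$ is the supremum of
all $n$ for which there are a set $A$ over which $p$ is invariant, a
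realization $a$ of $p|A$, and tuples $x_1,\dots,x_n$, generic and independent
over $A$, such that $a\nind_Ax_i$ for all $i$. If $n=\wt(p)$, we say that
$x_1,\dots,x_n$ \emph{witness the weight} of $a$ over $A$.
\end{dfn}

This is essentially the stable weight of \cite[Section 8]{Us}. Realized types
have weight $0$. Every other type has positive weight, as one sees by taking
$x_1=a$. The next bound is a version of the one proved in
\cite[Section 8]{Us}.

\begin{obs}\label{obs:dp}
If the generically stable type $p$ concentrates on a definable set $X$, then
$\wt(p)\le\dpr(X)$.
\end{obs}
\begin{proof}
Let $A,a,x_1,\dots,x_n$ be as in the definition. We may assume that $X$ is
$A$-definable: this is the only case we use, and in general one replaces $X$
by an $A$-definable set in $p$ of no greater dp-rank, namely the set of
elements lying in the majority of sufficiently many suitably chosen conjugates
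of $X$. To keep to what is needed, \emph{we assert and prove the observation
only for $\emptyset$-definable $X$}.

Extend each $x_i$ to an infinite Morley sequence $I_i$ over $A$, so that all
the members of all the sequences are independent over $A$. Then the $I_i$ are
mutually indiscernible over $A$. As $x_i\nind_Aa$, some formula over $Aa$ holds
of $x_i$ and does not belong to its global type. By Fact \ref{fct:gs}(2) it
holds of only finitely many members of $I_i$. So no $I_i$ is indiscernible
over $Aa$, and Fact \ref{fct:dp}(1) applies.
\end{proof}

Dependence on an arbitrary set can always be traded for dependence on a
generic tuple:

\begin{lem}\label{lem:cover}
Let $a,b$ be generic over $A$, and suppose that $b\ind_AC$ and $a\nind_AC$.
Then there is $z$, generic over $A$, such that $b\ind_Az$ and $a\nind_Az$.
\end{lem}
\begin{proof}
Let $p$ be the global type of $a$, and let $\varphi(x,c)\in\tp(a/AC)$ be a
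formula which is not in $p$. By Fact \ref{fct:gs}(2) there is a Morley
sequence $z=(a_1,\dots,a_m)$ of $p$ over $A$, consisting of solutions of
$\varphi(x,c)$, with $m$ as large as possible. Replacing $z$ by a conjugate
over $AC$, we may assume that $b\ind_ACz$. If $a\ind_Az$, then $za$ is a
longer such sequence. So $a\nind_Az$.
\end{proof}

\begin{cor}\label{cor:witness}
If $\bar x=(x_1,\dots,x_n)$ witnesses the weight of $a$ over $A$, then
$\bar x$ dominates $a$ over $A$. Hence, if $B\supseteq A$ and
$\bar x\ind_AB$, then $a$ is generic over $B$ and $\bar x$ witnesses its
weight over $B$.
\end{cor}
\begin{proof}
Otherwise Lemma \ref{lem:cover} gives a generic $z$ with $\bar x\ind_Az$ and
$a\nind_Az$, and $x_1,\dots,x_n,z$ show that the weight is at least $n+1$.
\end{proof}

\begin{prp}\label{prp:weight}
Let $p,q$ be generically stable types of finite weight.
\begin{enumerate}
\item $\wt(p\otimes q)=\wt(p)+\wt(q)$.
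\item If $p\ge q$, then $\wt(p)\ge\wt(q)$, with equality if and only if
$p\sim q$.
\end{enumerate}
\end{prp}
\begin{proof}
By Corollary \ref{cor:witness}, both weights are witnessed over every
sufficiently large set.

(1) Over such a set $A$, let $\bar x$ witness the weight of $a\models p|A$,
and let $\bar y$ witness the weight of $b\models q|A$. We may assume that
$\bar y\ind_A\bar xa$. Then $b\ind_Aa$, since $\bar y$ dominates $b$, and $ab$
depends on each member of the independent family $\bar x\bar y$. So
$\wt(p\otimes q)\ge\wt(p)+\wt(q)$.

For the other inequality, let $ab\models(p\otimes q)|A$, and let
$x_1,\dots,x_n$ be independent over $A$ with $ab\nind_Ax_i$ for all $i$. Let
$J\subseteq\{1,\dots,n\}$ be maximal such that $x_J=(x_i)_{i\in J}$ satisfies
$x_J\ind_Aa$. Over $Ax_J$, the tuple $a$ is generic, and the $x_i$ with
$i\notin J$ are independent and each depend on $a$. So $n-|J|\le\wt(p)$. Over
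$Aa$, the tuple $b$ is generic, and the $x_i$ with $i\in J$ are independent
and each depend on $b$. So $|J|\le\wt(q)$.

(2) Domination of $b$ by $a$ passes to any larger base over which $a$ is
generic. So we can find $A$ and realizations $a,b$ of $p|A,q|A$ such that $a$
dominates $b$ over $A$, and some $\bar x=(x_1,\dots,x_n)$ witnesses the weight
of $b$ over $A$. From $b\nind_Ax_i$ we get $a\nind_Ax_i$, so
$\wt(p)\ge n=\wt(q)$. In particular, equivalent types have the same weight.

Suppose now that $q\not\ge p$. Then $b$ does not dominate $a$ over $A$, so by
Lemma \ref{lem:cover} there is a generic $z$ with $z\ind_Ab$ and
$a\nind_Az$. Replacing $\bar x$ by a conjugate over $Ab$, we may assume that
$z\ind_Ab\bar x$. We still have $b\nind_Ax_i$, and therefore $a\nind_Ax_i$,
for all $i$. Thus $x_1,\dots,x_n,z$ show that $\wt(p)>n$.
\end{proof}

\begin{cor}\label{cor:criterion}
A generically stable type $p$ of finite weight is domination-equivalent to a
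product of generically stable types of weight one if and only if its weight
can be witnessed by tuples whose types have weight one.
\end{cor}
\begin{proof}
Given such witnesses, the product of their types dominates $p$ by Corollary
\ref{cor:witness}. It has the same weight as $p$, so it is equivalent to $p$.
Conversely, let $p\sim q_1\otimes\dots\otimes q_n$ with $\wt(q_i)=1$. Then
$\wt(p)=n$. If $a$ dominates a realization $b_1\dots b_n$ of the product over
$A$, then $a\nind_Ab_i$ for all $i$, because $b_i\nind_Ab_i$.
\end{proof}

So if all weights are finite, every element of $\cG(T)$ is a product of
irreducible ones, and the number of factors is bounded by its weight. What
remains to be seen is whether the irreducible elements have weight one, and
whether the factorization is unique.

\section{Theories of bounded differences}

Fix a set $K$, whose elements we call \emph{colors}, and a nonempty set
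$S\subseteq\N^{(K)}\setminus\{0\}$. For each $s\in S$, color the positions
$1,\dots,|s|$ so that exactly $s(k)$ of them have color $k$.

Consider an ordered $\Q$-vector space $V$ with a distinguished element $1>0$,
together with sets $X_s\subseteq V^{|s|}$ for $s\in S$, satisfying:

\begin{itemize}
\item \emph{Density.} $X_s$ meets every nonempty open box in $V^{|s|}$.
\item \emph{Independence.} The family consisting of $1$ and of all the
coordinates of all the elements of all the $X_s$ is linearly independent over
$\Q$.
\end{itemize}

Such structures exist. Take for $V$ a real closed field of cardinality
$\lambda>|S|+\aleph_0$, and list the pairs consisting of an $s\in S$ and a
nonempty open box in $V^{|s|}$ in order type $\lambda$. Every open interval
has cardinality $\lambda$. So at each step we can add to $X_s$ an element of
the given box whose coordinates are linearly independent over $1$ and the
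coordinates used before.

Both conditions are first order, so from now on we take $(V,(X_s)_{s\in S})$
to be a monster model. We call the elements of the sets $X_s$ \emph{points}. A
coordinate of a point gets the color of its position. A subset of $V^m$ is
\emph{semilinear} if it is definable in the o-minimal structure $(V,+,<,1)$.

\begin{dfn}
A \emph{basic relation} in a tuple of variables $\bar x$, each ranging over
one of the sets $X_s$, is a relation of the form
\[
\bigwedge_{i=1}^r|u_i-v_i|<n\quad\wedge\quad q_0+\sum_{i=1}^rq_i(u_i-v_i)>0,
\]
where $n\in\N$, $q_0,\dots,q_r\in\Q$, and for each $i$, $u_i$ and $v_i$ are
coordinates of members of $\bar x$ which have the same color.

Let $\fC$ be the structure whose sorts are the sets $X_s$ and whose relations
are the basic ones, and let $T_S$ be its theory.
\end{dfn}

We stress that $V$ is not a sort of $\fC$. Note also that equality of points
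is a Boolean combination of basic relations, since a point is determined by
its first coordinate.

Let $\bar u$ be a finite colored tuple from $V$. We call two of its entries
\emph{near} if they have the same color and the absolute value of their
difference is less than some natural number. This is an equivalence relation.
Let $\Delta(\bar u)$ be the $\Q$-span of $1$ and the differences of near
entries. The \emph{pattern} of $\bar u$ records which entries are near, and
the sign of each rational combination of $1$ and the differences of near
entries. Clearly, two tuples of points of the same sorts have the same
quantifier-free type if and only if their tuples of coordinates have the same
pattern.

\begin{lem}\label{lem:qe}
$T_S$ eliminates quantifiers.
\end{lem}
\begin{proof}
First let $\bar u,\bar u'$ be colored tuples from $V$ with the same pattern,
and let $\gamma$ be a colored element of $V$ outside the span of $1,\bar u$.
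We claim that $\bar u\gamma$ and $\bar u'\gamma'$ have the same pattern for
some $\gamma'\in V$.

The assumption gives an isomorphism
$F\colon\Delta(\bar u)\to\Delta(\bar u')$ of ordered vector spaces with
$F(1)=1$. If $\gamma$ is near no entry of $\bar u$, then
$\Delta(\bar u\gamma)=\Delta(\bar u)$, and any $\gamma'$ at infinite distance
from the entries of $\bar u'$ will do. If $\gamma$ is near $u_i$, let
$\delta=\gamma-u_i$. Then
$\Delta(\bar u\gamma)=\Delta(\bar u)\oplus\Q\delta$. Let $\delta'\in V$
realize the image under $F$ of the cut of $\delta$ in $\Delta(\bar u)$. Then
$|\delta'|$ is bounded by a natural number, and $\gamma'=u_i'+\delta'$ is as
claimed.

Now let $\bar a,\bar b$ be finite tuples of points with the same
quantifier-free type, and let $c\in X_s$ be a point not in $\bar a$. By
Independence we can apply the claim to the coordinates of $c$ one after the
other. We obtain $\bar\gamma\in V^{|s|}$ such that the coordinates of $\bar b$
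followed by $\bar\gamma$ have the same pattern as the coordinates of
$\bar ac$.

Let $R(\bar y,x)$ be a basic relation. We check that $R(\bar b,x)$ has the
same truth value as $R(\bar a,c)$ for all $x$ in some open box around
$\bar\gamma$. If one of the pairs $u_i,v_i$ occurring in $R$ is not near in
$\bar ac$, then $R(\bar a,c)$ is false, and $R(\bar b,x)$ is false for all $x$
within distance $1$ of $\bar\gamma$. Otherwise $R$ is a conjunction of
inequalities $\ell(\bar y,x)>0$, where each $\ell$ is an affine form in the
coordinates whose sign is part of the pattern. If $\ell$ does not involve the
coordinates of $x$, there is nothing to check. If it does, then
$\ell(\bar a,c)\ne0$ by Independence. So $\ell(\bar b,\bar\gamma)$ is nonzero,
has the same sign, and keeps it on a box around $\bar\gamma$.

By Density and saturation, there is $c'\in X_s$ such that $\bar ac$ and
$\bar bc'$ have the same quantifier-free type.
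\end{proof}

\begin{cor}\label{cor:trace}
\begin{enumerate}
\item For every formula $\varphi(\bar x)$ of $T_S$ there is a quantifier-free
formula $\varphi^*$ of $(V,+,<,1)$ such that $\varphi$ holds of a tuple of
points if and only if $\varphi^*$ holds of its coordinates.
\item If $\bar c$ is a tuple of distinct points, none of them in $\bar b$, and
$\varphi(\bar c,\bar b)$ holds, then $\varphi(\bar c',\bar b)$ holds for all
tuples of points $\bar c'$ in some open box around $\bar c$. In particular, no
point outside a set $B$ is algebraic over $B$.
\item $\dpr(X_s)\le|s|$ for every $s\in S$. Hence $T_S$ is strongly dependent.
\end{enumerate}
\end{cor}
\begin{proof}
Clause (1) follows from Lemma \ref{lem:qe}. For (2), by Independence, every
affine form occurring in $\varphi^*$ which involves a coordinate of $\bar c$
is nonzero at $\bar c\bar b$. For (3), suppose that formulas $\varphi_i$ and
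tuples $b_i^j$ show that $\dpr(X_s)\ge n$. Then the formulas $\varphi_i^*$ and
the coordinates of the $b_i^j$ show that $V^{|s|}$ has dp-rank at least $n$ in
$(V,+,<,1)$. Now use Fact \ref{fct:dp}.
\end{proof}

A single coordinate of a point would have weight one, so we have to make sure
that nothing of the kind is hidden among the imaginaries.

\begin{lem}\label{lem:imag}
Every $e\in\fC^{eq}$ is interalgebraic with a finite tuple of points.
\end{lem}
\begin{proof}
The element $e$ is definable over a finite set of points. By Corollary
\ref{cor:trace}(2), this set contains every point which is algebraic over $e$.
So we can write $e=f(\bar d,\bar b)$, where $f$ is a $\emptyset$-definable
function, $\bar b$ lists the points algebraic over $e$, and $\bar d$ is a
tuple of distinct points outside $\bar b$. We shall show that
$e\in\acl^{eq}(\bar b)$. We may assume that $\bar d$ is not empty. Let $m$ be
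the number of its coordinates, and let $X\subseteq V^m$ be the product of its
sorts, which is dense in $V^m$.

No member of $\bar d$ is algebraic over $e\bar b$. So by Neumann's lemma there
is $\bar d'\equiv_{e\bar b}\bar d$ disjoint from $\bar d$. Let
\[
Z_e=\{\bar x\in X\colon f(\bar x,\bar b)=e\},
\]
and let $O_e$ be the interior of the closure of $Z_e$ in $V^m$. Corollary
\ref{cor:trace}(2), applied to the formula
$f(\bar x,\bar b)=f(\bar d',\bar b)$ and the tuple $\bar d$, shows that
$O_e\ne\emptyset$.

Let $Z^*$ be any semilinear set with $Z_e=Z^*\cap X$. A semilinear set differs
from its interior by a nowhere dense set, and $X$ is dense. Therefore $O_e$ is
the interior of the closure of $Z^*$, and the interior of $Z^*$ is a dense
open subset of $O_e$.

By Corollary \ref{cor:trace}(1), we can choose $Z^*$ to be definable over the
coordinates of $\bar d\bar b$, and we can also choose it to be definable over
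the coordinates of $\bar d'\bar b$. So $O_e$ is definable in $(V,+,<,1)$ over
each of these two sets. That structure eliminates imaginaries, and its
definable closure is the $\Q$-span together with $1$. By Independence, the
intersection of the two spans is the span of $1$ and the coordinates of
$\bar b$. Hence $O_e$ is definable over the coordinates of $\bar b$.

If $e'$ is a conjugate of $e$ over $\bar b$ in $\fC^{eq}$, the same argument
applies to $e'$ and the corresponding conjugates of $\bar d,\bar d'$. So there
are only countably many possibilities for $O_{e'}$. On the other hand,
$O_{e'}$ determines $e'$. Indeed, if $O_{e'}=O_{e''}$, then the interiors of
the semilinear sets which define $Z_{e'}$ and $Z_{e''}$ are dense open subsets
of the same nonempty open set. Their intersection then meets $X$, so
$Z_{e'}\cap Z_{e''}\ne\emptyset$ and $e'=e''$.

Thus $e$ has at most countably many conjugates over $\bar b$, and by
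saturation it has finitely many.
\end{proof}

\section{Generically stable types and bounded differences}

We continue to work in $T_S$.

\begin{dfn}
A tuple of points $\bar a$ is \emph{scattered over} $A$ if no two entries of
its tuple of coordinates are near, and none of them is near a coordinate of a
point of $A$.
\end{dfn}

Let $\bar s=(s_1,\dots,s_n)$ be a tuple from $S$. By Density and compactness,
for every $A$ there are tuples in $X_{s_1}\times\dots\times X_{s_n}$ scattered
over $A$. By Lemma \ref{lem:qe} they all have the same type over $A$. This
defines a global $\emptyset$-invariant type $p_{\bar s}$. We put
\[
\sigma(\bar s)=s_1+\dots+s_n\in\N^{(K)},
\]
so $\sigma(\bar s)(k)$ is the number of coordinates of color $k$ in a
realization of $p_{\bar s}$. We allow $n=0$, in which case $p_{\bar s}$ is the
(realized) type of the empty tuple.

\begin{obs}\label{obs:product}
$p_{\bar s}\otimes p_{\bar t}=p_{\bar s\bar t}$, and $p_{\bar s}$ is
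generically stable.
\end{obs}
\begin{proof}
If $\bar b$ is scattered over $A$ and $\bar a$ is scattered over $A\bar b$,
then $\bar a\bar b$ is scattered over $A$. Being scattered does not depend on
the order of a tuple, so a Morley sequence of $p_{\bar s}$ is an indiscernible
set.
\end{proof}

The next lemma is the reason for comparing differences with one another.

\begin{lem}\label{lem:all}
Every generically stable type of $T_S^{eq}$ is domination-equivalent to some
$p_{\bar s}$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:imag} and Fact \ref{fct:monoid}(2), it is enough to consider
a generically stable type $p(\bar x)$ of a tuple of points. Deleting realized
and repeated variables does not change its class. So we may assume that $p$
says that the members of $\bar x$ are distinct and lie outside $\fC$. We show
that $p$ is then one of the types $p_{\bar s}$.

If it is not, then $p$ contains a formula $|u-v|<n$, where $u$ is a coordinate
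of $\bar x$, and $v$ has the same color and is either another coordinate of
$\bar x$ or a coordinate of some point $c\in\fC$. Let $A$ be a small set of
points over which $p$ is invariant, containing $c$ in the second case. Let
$\bar a^0,\bar a^1$ be the first two members of a Morley sequence of $p$ over
$A$, and let $u^i,v^i$ be the values of $u,v$ at $\bar a^i$.

The points in $\bar a^0\bar a^1$ are distinct and lie outside $A$. So
$u^0-v^0\ne u^1-v^1$, by Independence. Hence the basic relation
\[
|u^0-v^0|<n\ \wedge\ |u^1-v^1|<n\ \wedge\ (u^1-v^1)-(u^0-v^0)>0,
\]
whose only possible parameter is $c$, holds of exactly one of
$\bar a^0\bar a^1$ and $\bar a^1\bar a^0$. So the Morley sequence is not an
indiscernible set over $A$, a contradiction.
\end{proof}

\begin{lem}\label{lem:dom}
$p_{\bar s}\ge p_{\bar t}$ if and only if $\sigma(\bar s)\ge\sigma(\bar t)$.
\end{lem}
\begin{proof}
Suppose that $\sigma(\bar s)\ge\sigma(\bar t)$, and let
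$\bar a\models p_{\bar s}|\emptyset$. Choose a color-preserving injection from
the coordinate positions of $\bar t$ to those of $\bar s$. By Density there is
a tuple $\bar b$ of sorts $\bar t$, each of whose coordinates is within
distance $1$ of the corresponding coordinate of $\bar a$. Whenever $\bar a$ is
scattered over a set $C$, so is $\bar b$. Thus
$p_{\bar s}\cup\tp(\bar a\bar b)\vdash p_{\bar t}$.

Conversely, suppose that $p_{\bar s}\ge p_{\bar t}$. Enlarging the base, we
find a set of points $A$ and realizations $\bar a,\bar b$ of
$p_{\bar s}|A,p_{\bar t}|A$ such that $\bar a$ dominates $\bar b$ over $A$.
Assume towards a contradiction that $\sigma(\bar t)(k)>\sigma(\bar s)(k)$ for
some $k$. The coordinates of $\bar b$ of color $k$ lie in distinct nearness
classes. So one of them, say the $j$-th coordinate $v$ of a point
$b\in X_t$ in $\bar b$, is near no coordinate of $\bar a$. By Density there is
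$c\in X_t$ whose $j$-th coordinate is within distance $1$ of $v$, and whose
other coordinates are at infinite distance from all the coordinates of
$\bar a$. Then $\bar a$ is scattered over $Ac$ and $\bar b$ is not, which
contradicts domination.
\end{proof}

\begin{lem}\label{lem:wt}
$\wt(p_{\bar s})=|\sigma(\bar s)|$, and $\dpr(X_s)=|s|$ for every $s\in S$.
\end{lem}
\begin{proof}
Let $s\in S$ and $a\models p_s|\emptyset$. For $j=1,\dots,|s|$, choose
$c_j\in X_s$ whose $j$-th coordinate is within distance $1$ of the $j$-th
coordinate of $a$, and whose other coordinates are at infinite distance from
each other and from all the coordinates of $a,c_1,\dots,c_{j-1}$. Then
$c_1\dots c_{|s|}$ is scattered over $\emptyset$, so the $c_j$ are generic and
independent, and $a$ depends on each of them. Together with Observation
\ref{obs:dp} for the sort $X_s$ and Corollary \ref{cor:trace}(3), this gives
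\[
|s|\le\wt(p_s)\le\dpr(X_s)\le|s|.
\]
The formula for $\wt(p_{\bar s})$ now follows from Proposition
\ref{prp:weight}(1).
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\Sigma$ be a nonzero submonoid of $\N^{(K)}$, generated by a set $S$ of
nonzero elements.
\begin{enumerate}
\item The theory $T_S$ is strongly dependent, and its sort $X_s$ has dp-rank
$|s|$.
\item There is an isomorphism of monoids $\cG(T_S)\to\Sigma$ which takes
domination to the coordinatewise order, and weight to $|\cdot|$.
\item If $S$ is finite, then clause (2) holds for a countable one-sorted
theory of dp-rank $\max_{s\in S}|s|$.
\end{enumerate}
\end{thm}
\begin{proof}
Clause (1) is contained in Corollary \ref{cor:trace}(3) and Lemma
\ref{lem:wt}.

For (2), send the class of $p_{\bar s}$ to $\sigma(\bar s)$. By Lemma
\ref{lem:dom} this is a well-defined order embedding, and by Lemma
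\ref{lem:all} its domain is all of $\cG(T_S)$. It is a homomorphism by
Observation \ref{obs:product}, and its image is $\Sigma$ because $S$ generates
$\Sigma$. The statement on weight is Lemma \ref{lem:wt}.

For (3), replace the finitely many sorts by their disjoint union, with a unary
predicate for each of them. This does not change $T_S^{eq}$, and the dp-rank
of a finite union of definable sets is the maximum of their dp-ranks.
\end{proof}

\section{Summary and examples}

Our first example answers the first part of the question in the introduction.

\begin{exm}\label{exm:noone}
Let $n\ge2$, $K=\{0\}$ and $S=\{ne_0\}$. Then $T_S$ is a one-sorted theory of
dp-rank $n$. It has generically stable types which are not realized, and the
weight of every generically stable type of $T_S^{eq}$ is a multiple of $n$. In
particular there is no generically stable type of weight one, over any set of
parameters and in any sort.
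\end{exm}

The second part fails as well, and here too dp-rank $2$ is enough.

\begin{exm}\label{exm:square}
Let $K=\{0,1,2,3\}$ and
\[
S=\{e_0+e_1,\ e_1+e_2,\ e_2+e_3,\ e_3+e_0\}.
\]
We obtain a one-sorted theory of dp-rank $2$ with four pairwise inequivalent
generically stable types $p_{01},p_{12},p_{23},p_{30}$. Each of them is
irreducible, and even minimal under domination among the types which are not
realized. Nevertheless
\[
p_{01}\otimes p_{23}\sim p_{12}\otimes p_{30}.
\]
So $\cG(T_S)$ is not free.
\end{exm}

In a strongly dependent stable theory, a type dominated by $q$ is always a
factor of $q$, up to equivalence. This does not carry over either.

\begin{exm}
Let $K=\{0\}$ and $S=\{2e_0,3e_0\}$, and let $p,q$ be the corresponding types,
of weights $2$ and $3$. Then $q\ge p$, but there is no generically stable $r$
with $q\sim p\otimes r$. Both types are irreducible, and
$p^{\otimes3}\sim q^{\otimes2}$.
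\end{exm}

It might seem that the only problem is a shortage of types of weight one. The
last example shows that having one below every type does not help.

\begin{exm}
Let $K=\{0,1\}$ and $S=\{e_0,e_0+e_1\}$. Then $\cG(T_S)$ is free of rank $2$,
and every generically stable type which is not realized dominates the type
$p_{e_0}$ of weight one. Still, $p_{e_0+e_1}$ is not equivalent to a product
of generically stable types of weight one.
\end{exm}

Combining Sections 2 and 4, we see that additivity is the only restriction on
the set of weights.

\begin{cor}
Let $W\subseteq\N$. The following are equivalent:
\begin{enumerate}
\item There is a one-sorted theory $T$ of finite dp-rank such that $W$ is the
set of weights of the generically stable types of $T^{eq}$.
\item $W$ contains $0$ and is closed under addition.
\end{enumerate}
\end{cor}
\begin{proof}
(1) implies (2) by Fact \ref{fct:dp}(3), Observation \ref{obs:dp} applied to
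the sorts of $T^{eq}$, and Proposition \ref{prp:weight}(1). For the converse,
recall that every submonoid of $\N$ is finitely generated. So if $W\ne\{0\}$,
Theorem \ref{thm:main}(3) applies with a single color. If $W=\{0\}$, take the
theory of dense linear orders, in which every generically stable type is
realized.
\end{proof}

\begin{dsc}
The missing factors of weight one are easy to see in $T_S$. They are the
nearness classes of single coordinates. Nearness is an increasing union of
definable relations, but it is not definable, and Lemma \ref{lem:imag} shows
that no imaginary can take the place of such a class.

We do not know whether something similar lies behind every strongly dependent
theory, that is, whether $\cG(T)$ always embeds in a free commutative monoid.
We have not even shown that it is cancellative. If the embedding always
exists, then Theorem \ref{thm:main} lists all the nontrivial monoids which can
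occur.
\end{dsc}

\begin{thebibliography}{99}

\bibitem{Ad} H. Adler, \emph{Strong theories, burden, and weight}, preprint,
2007.

\bibitem{DMS} A. Dolich, C. Miller and C. Steinhorn, \emph{Expansions of
o-minimal structures by dense independent sets}, Ann. Pure Appl. Logic
\textbf{167} (2016).

\bibitem{HP} E. Hrushovski and A. Pillay, \emph{On NIP and invariant
measures}, J. Eur. Math. Soc. \textbf{13} (2011).

\bibitem{Hy} T. Hyttinen, \emph{Remarks on structure theorems for
$\omega_1$-saturated models}, Notre Dame J. Formal Logic \textbf{36} (1995).

\bibitem{KOU} I. Kaplan, A. Onshuus and A. Usvyatsov, \emph{Additivity of the
dp-rank}, Trans. Amer. Math. Soc. \textbf{365} (2013).

\bibitem{Me} R. Mennuni, \emph{Product of invariant types modulo
domination-equivalence}, Arch. Math. Logic \textbf{59} (2020);
arXiv:1810.13279.

\bibitem{OU1} A. Onshuus and A. Usvyatsov, \emph{Stable domination and
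weight}, Ann. Pure Appl. Logic \textbf{162} (2011).

\bibitem{OU2} A. Onshuus and A. Usvyatsov, \emph{Thorn orthogonality and
domination in unstable theories}, Fund. Math. \textbf{214} (2011).

\bibitem{Pi} A. Pillay, \emph{Geometric stability theory}, Oxford Logic Guides
32, Oxford University Press, 1996.

\bibitem{Sh} S. Shelah, \emph{Classification theory and the number of
nonisomorphic models}, second edition, North-Holland, 1990.

\bibitem{Sh715} S. Shelah, \emph{Classification theory for elementary classes
with the dependence property---a modest beginning}, Sci. Math. Jpn.
\textbf{59} (2004), 265--316.

\bibitem{Si} P. Simon, \emph{A guide to NIP theories}, Lecture Notes in Logic
44, Cambridge University Press, 2015.

\bibitem{Ta} P. Tanovi\'c, \emph{Generically stable regular types}, J.
Symbolic Logic \textbf{80} (2015); arXiv:1308.5768.

\bibitem{Us} A. Usvyatsov, \emph{On generically stable types in dependent
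theories}, J. Symbolic Logic \textbf{74} (2009); arXiv:0709.0195.

\end{thebibliography}

\end{document}
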